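# A Sharp Threshold for the Validity of Generalized Fiducial Inference in State-Space Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized fiducial inference (GFI) turns a data generating equation into a distribution for the parameters without using a prior. Its frequentist justification rests on theorems showing that this distribution is asymptotically a Bayesian posterior. We determine when this happens in nonlinear state-space models with states and parameters of any fixed dimension. The answer is governed by one number $\Lambda$, the largest excess of the simulator's conditional volume growth rate over the Kullback–Leibler rate. If $\Lambda<0$, the fiducial distribution and the posterior merge in total variation. If $\Lambda>0$, the fiducial distribution concentrates exponentially fast where the excess is largest, which can be far from the truth. GFI can therefore be inconsistent in smooth, identifiable, uniformly ergodic models, even when the true dynamics are stable. We also construct a synchronized equation with the same data generating manifold, whose fiducial distribution is valid on both sides of the threshold.

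## 1. Introduction

Generalized fiducial inference (GFI) attaches probabilities to parameters without a prior. The model is written as a data generating equation (DGE) $Y=G(U,\theta)$, where $U$ has a known law. One draws a fresh $U$, finds the $\theta$ that best reproduces the observed data, and keeps the draw if the fit is within $\varepsilon$. The limit as $\varepsilon\downarrow0$ is the generalized fiducial distribution (GFD; Hannig, 2009; Hannig et al., 2016), a descendant of Fisher's (1930) construction.

Liu, Hannig and Murph (2022) showed that the GFD and the Bayesian posterior are marginals of two distributions on one manifold, $\{(u,\theta):G(u,\theta)=y\}$. Their formula allows $U$ to have more coordinates than $Y$, which brings latent variable models within reach. They asked whether a GFD is a posterior, and in what sense it is objective. Behind both questions is a more basic one: can the resulting probabilities be trusted?

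Existing theory suggests that they can. Hannig (2009) and Sonderegger and Hannig (2014) proved Bernstein–von Mises theorems for GFDs. The closest earlier result is that of Borgert and Hannig (2024), which covers locally asymptotically normal models with dependent data. It treats equations that can be solved for $U$, and it assumes that the fiducial Jacobian converges near the truth and is suitably dominated elsewhere. In this literature the choice of DGE has only a higher-order effect (Pal Majumder and Hannig, 2016). Hannig et al. (2016) list that choice as an open problem, while reporting that it makes little difference in their experience.

We show that for state-space models the choice decides whether GFI works at all. Theorem 1 gives the exact exponential order of the fiducial density and identifies a threshold. Below it, the GFD is asymptotically the posterior, with no convergence or higher moment assumption on the Jacobian. Above it, the GFD gives up fit to the data in exchange for instability of the simulator. We know of no earlier inconsistency theorem for GFI in a regular model of fixed dimension. Theorem 2 removes the failure while keeping both the model and the manifold.

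The proofs borrow from three areas. The mixing of a hidden chain given the observations is classical (Douc, Moulines and Rydén, 2004). Our growth rate is a conditional version of the moment Lyapunov exponent (Arnold, 1984), and its deterministic analogue is topological entropy (Yomdin, 1987; Kozlovski, 1998). Inserting a short word to align two matrix products is a device from thermodynamic formalism (Feng, 2009). Finally, synchronizing a chaotic simulator with data is an established way to regularize cost functions (Parlitz, 1996; Abarbanel, 2013). The main new step is a sparse resampling argument. It shows that the conditional mean of the Jacobian varies slowly in $\theta$ throughout the subcritical range.

Section 2 sets up the model. Section 3 states the threshold theorem and discusses its consequences. Section 4 presents the synchronized equation, Section 5 works out two examples, and Section 6 lists what remains open. Proofs are in the appendices.

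## 2. Fiducial Inference for State-Space Models

### 2.1 Data Generating Equation

Let $\Theta\subset\mathbb R^q$ be a compact box with nonempty interior, and let the state space $\mathcal X$ be $\mathbb R^p$ or a $p$-dimensional flat torus. Observations $Y_1,\dots,Y_n\in\mathbb R^d$ are generated by
$$
X_1=W_1,\qquad X_{t+1}=F(\xi_t,\theta)+W_{t+1},\qquad Y_t=H(\xi_t,\theta)+E_t,\tag{1}
$$
where $\xi_t=(X_t,V_t)$. The random components $U=(W,V,E)$ form three independent i.i.d. sequences with known laws, and $W_t$ and $E_t$ have densities $\rho_W$ and $\rho_E$. The optional random vectors $V_t$ allow nonadditive noise. We write $\nu$ for the law of $(W_1,V_1)$ and for its powers. The map $F$ involves the first $q_0$ coordinates of $\theta$, where $1\le q_0\le q$.

Let $S_t=\nabla_\theta X_t$ with $U$ held fixed, and let $\hat S_t$ be $S_t$ stacked on top of the identity matrix $\iota_q$. With $A_t=\nabla_xF(\xi_t,\theta)$ and $B_t=\nabla_\theta F(\xi_t,\theta)$,
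$$
S_1=0,\qquad S_{t+1}=A_tS_t+B_t,\qquad \nabla_\theta Y_t=\nabla_{(x,\theta)}H(\xi_t,\theta)\,\hat S_t .\tag{2}
$$
Iterating over an interval $I=\{s,\dots,t\}$ gives
$$
S_{t+1}=A_IS_s+B_I,\qquad \nabla_\theta Y_I=O_I\hat S_s .\tag{3}
$$
Here $A_I=A_t\cdots A_s$, and $A_I$, $B_I$, $O_I$ are functions of $\xi_I$ and $\theta$ alone.

### 2.2 Posterior and Fiducial Densities

Let $f(y|\theta)$ be the likelihood. Fix a positive Lipschitz prior density $\pi$ on $\Theta$, with posterior density $\pi_n$. Lemma 2 and Proposition 2 of Liu, Hannig and Murph (2022) express the fiducial density as
$$
\psi_n(\theta)\propto f(y|\theta)\,w_n(\theta),\qquad w_n(\theta)=\mathbb E_\theta[J_n\mid Y=y],\qquad J_n=\det(\nabla_\theta G^\top\nabla_\theta G)^{1/2}.\tag{4}
$$
We take (4) as the definition of the GFD.

### 2.3 An Illustrative Example

Consider the noisy sine map on the circle,
$$
X_{t+1}=\theta\sin X_t+W_{t+1}\pmod{2\pi},\qquad Y_t=(\cos X_t,\sin X_t)+E_t .\tag{5}
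$$
Here $W_t$ is wrapped normal, $E_t\sim\mathcal N(0,\sigma^2\iota_2)$, and $\Theta=[\theta_-,\theta_+]$ with $\theta_->0$. The posterior is consistent at every parameter.

If $\theta_+<1$, the GFD agrees asymptotically with the posterior. Now enlarge the parameter space. There is a constant $c>0$, depending only on the two noise variances, such that whenever $c\theta_+>1$ the GFD concentrates on $[c\theta_+,\theta_+]$ *whatever the true parameter is*. This happens even if the data come from the contraction $\theta_0=1/2$, and however small the noise is. Section 5 proves these claims.

## 3. Volume Growth and Post-Data Inference

### 3.1 Two Rates

**Assumption 1.**

(i) $F$ and $H$ are measurable and twice continuously differentiable in $(x,\theta)$, with bounded first and second derivatives. $H$ is bounded, and so is $F$ when $\mathcal X=\mathbb R^p$.

(ii) $\log\rho_W$ is Lipschitz. Either $\rho_E$ is Gaussian or $\log\rho_E$ is Lipschitz.

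**Assumption 2.** There is an integer $\ell$ such that the following hold for each $\theta$, with $I=\{1,\dots,\ell\}$ and $\xi_I\sim\nu$.

(i) No nonzero polynomial of degree at most $q$ in the entries of $A_I$ and of the first $q_0$ columns of $B_I$ vanishes almost surely.

(ii) With positive probability, $A_I$ is invertible and $O_I$ has full column rank.

**Remark 1.** Assumption 1 places us in the usual strongly mixing setting for hidden Markov models. It allows logistic or Student state noise on $\mathbb R^p$ and any smooth positive noise density on a torus. Assumption 2 expresses controllability and observability of (2). Without $V_t$, part (i) holds if $x_I\mapsto(A_I,B_I)$, with the zero columns removed, has a surjective differential at one point. Neither assumption limits the instability of the dynamics.

Let the data be generated at $\theta_0\in\Theta$. Write $\wedge^kA$ for the $k$th exterior power of a matrix. Its operator norm is the product of the $k$ largest singular values, that is, the largest factor by which $A$ expands $k$-dimensional volume. Define
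$$
\begin{aligned}
K(\theta)&=\lim_{n\to\infty}\frac1n\log\frac{f(Y_{1:n}|\theta_0)}{f(Y_{1:n}|\theta)},\\
\Gamma(\theta)&=\max_{1\le k\le\min(p,q_0)}\ \lim_{n\to\infty}\frac1n\log\mathbb E_\theta\big[\|\wedge^k(A_n\cdots A_1)\|\ \big|\ Y_{1:n}\big].
\end{aligned}\tag{6}
$$
Both depend on $\theta_0$ through the data.

**Proposition 1.** *Under Assumptions 1 and 2, the limits in (6) exist almost surely, uniformly on $\Theta$. They are finite, nonrandom and continuous, and $K\ge0=K(\theta_0)$. The claims about $K$ need only Assumption 1.*

The positive results use the usual identifiability condition.

**Assumption 3.** $K(\theta)\ge c\|\theta-\theta_0\|^2$ on $\Theta$ for some $c>0$.

### 3.2 The Threshold

Let $x^+=\max(x,0)$, and set
$$
\Lambda=\max_{\theta\in\Theta}\{\Gamma(\theta)-K(\theta)\},\qquad \Theta^*=\{\theta:\Gamma(\theta)-K(\theta)=\Lambda\}.
$$

**Theorem 1.** *Under Assumptions 1 and 2, the following hold almost surely.*

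*(i) Uniformly on $\Theta$,*
$$
\frac1n\log\psi_n(\theta)\longrightarrow\Gamma(\theta)^+-K(\theta)-\Lambda^+ .
$$

*(ii) If $\Lambda<0$ and Assumption 3 holds, then $\|\psi_n-\pi_n\|_1\to0$. More precisely, for all large $n$,*
$$
\|\psi_n-\pi_n\|_1\le n^{o(1)}\int\|\theta-\theta_0\|\,\pi_n(\theta)\,d\theta+\frac1n .\tag{7}
$$

*(iii) If $\Lambda>0$, every closed set disjoint from $\Theta^*$ has exponentially small fiducial probability. If moreover $\Gamma(\theta_0)<\Lambda$, in particular if $\Gamma(\theta_0)\le0$, a fixed neighborhood of $\theta_0$ has exponentially small fiducial probability.*

**Remark 2.** When $\Gamma(\theta_0)\le0$, the sign of $\Lambda$ separates agreement with Bayes from inconsistency. When $\Gamma(\theta_0)>0$, consistency requires $\theta_0\in\Theta^*$. The complete-data divergence gives $K(\theta)=O(\|\theta-\theta_0\|^2)$, so an interior $\theta_0$ lies outside $\Theta^*$ whenever $\Gamma$ has a nonzero gradient there.

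#### Question 1: Are Fiducial Intervals Confidence Intervals Below the Threshold?

They are, asymptotically. Let $\theta_0$ be interior and let $l_n$ be the log-likelihood. For smooth noise densities, the standard theory of strongly mixing hidden Markov models gives
$$
n^{-1/2}\nabla l_n(\theta_0)\rightsquigarrow\mathcal N(0,\mathcal I),\qquad -n^{-1}\nabla^2l_n(\theta_n)\to\mathcal I\ \text{ whenever }\theta_n\to\theta_0
$$
(Douc, Moulines and Rydén, 2004, Section 6; Cappé, Moulines and Rydén, 2005, Chapter 12). Whenever these two limits hold, Assumption 3 makes $\mathcal I$ nonsingular, and Taylor expansion gives the Bernstein–von Mises theorem for $\pi_n$. Theorem 1(ii) transfers it to the GFD. The right side of (7) is then $O_P(n^{-1/2+o(1)})$.

#### Question 2: Can Validity Be Read from the Simulator Alone?

Let $\gamma(\theta)$ be defined like $\Gamma(\theta)$, with no conditioning on the data. It depends only on the state equation. By Jensen's inequality it is at least the top Lyapunov exponent, so it is positive at every chaotic parameter.

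**Corollary 1.** *Let Assumptions 1 and 2 hold, and replace $E_t$ by $\sigma E_t$, $\sigma>0$. For all $\theta_0$ and $\theta$,*
$$
\gamma(\theta)-C_0(\sigma^{-1}+\sigma^{-2})\le\Gamma(\theta)-K(\theta)\le\gamma(\theta),\tag{8}
$$
*where $C_0$ depends only on $\rho_E$ and $\sup\|H\|$. Consequently:*

*(i) If $\max\gamma<0$, then $\Lambda<0$ for every admissible observation equation and every $\theta_0$.*

*(ii) If $\max\gamma>0$ and $\epsilon>0$, then for all large $\sigma$ and every $\theta_0$, the GFD concentrates on $\{\gamma>\max\gamma-\epsilon\}$.*

With noisy observations, the GFD thus selects the most unstable simulators in the family, although the posterior finds the truth whenever it is identifiable.

#### Question 3: Does Keeping the Law of $U$ Make GFI Objective?

It does not make GFI neutral among parameters. Write $Y=\mu(\theta)+E$, where $\mu$ also depends on $(W,V)$. By (4), the fiducial probability of a set $\mathcal B$ is proportional to
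$$
\mathbb E\int_{\mathcal B}\rho_E^{\otimes n}(y-\mu(\theta))\,J_n\,d\theta .
$$
This is the expected area of the simulated surface $\mu(\mathcal B)$, weighted by closeness to $y$. A chaotic simulator folds an exponentially large surface into the data space, so one draw of $U$ gets exponentially many chances to match the data.

A change of norm does not help. The Jacobian that Hannig et al. (2016) obtain for the $\ell_\infty$ norm is the sum of the absolute $q\times q$ minors. It differs from $J_n$ by at most a polynomial factor, so parts (i) and (iii) of Theorem 1 hold for it too.

## 4. A Synchronized Data Generating Equation

Cut $\{1,\dots,n\}$ into consecutive *blocks* $I_1,\dots,I_N$ of length $2\ell$, merging any remainder into the last block. Let $O_j^x$ consist of the first $p$ columns of $O_{I_j}$. For $\lambda>0$, define the gain
$$
\Phi_j=A_{I_j}\big(O_j^{x\top}O_j^x+\lambda\iota_p\big)^{-1}O_j^{x\top}.
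$$
Run (1) with one change. After simulating block $j$, add $\Phi_j(y_{I_j}-Y_{I_j})$ to the next state, where $y$ is the observed series and $Y$ the simulated one. Call the output $G^\lambda(u,\theta)$.

By induction over blocks, $G^\lambda(u,\theta)=y$ if and only if $G(u,\theta)=y$. The data generating manifold is therefore unchanged, and only its $\varepsilon$-neighborhoods differ. On the manifold, $\nabla G^\lambda$ is $\nabla G$ multiplied on the left by a unit lower triangular matrix, because each correction affects only later outputs. That matrix has determinant one. Hence the formula of Liu, Hannig and Murph (2022), applied to $G^\lambda$, has the same likelihood factor:
$$
\psi_n^\lambda(\theta)\propto f(y|\theta)\,\mathbb E_\theta\big[\det(\nabla_\theta G^{\lambda\top}\nabla_\theta G^\lambda)^{1/2}\ \big|\ Y=y\big].
$$

**Theorem 2.** *Let Assumption 1 hold. Suppose that for some $\ell$ and every $\theta$, the matrix $O_{\{1,\dots,\ell\}}$ has full column rank $\nu$-almost surely. There is $\lambda_0>0$ such that, for every $\lambda\in(0,\lambda_0]$ and every $\theta_0$ satisfying Assumption 3,*
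$$
\|\psi_n^\lambda-\pi_n\|_1\to0\quad\text{almost surely.}
$$

No condition on $\Lambda$ is needed. If $V_t$ is absent and $F$ and $H$ are real analytic in $x$, the rank condition follows from Assumption 2(ii).

## 5. Examples

### 5.1 The Sine Map

In model (5), $p=q=1$. Take $\ell=2$. Then
$$
(A_I,B_I)=(\theta^2\cos x_1\cos x_2,\ \theta\cos x_2\sin x_1+\sin x_2).
$$
This map takes the noncollinear values $(\pm\theta^2,0)$ and $(0,1)$, and $O_I$ has rank two whenever $\sin x_1\ne0$. So Assumptions 1 and 2 hold, as does the rank condition of Theorem 2.

To verify Assumption 3, put $e_t(s)=\exp(\mathrm isY_{t2}+\sigma^2s^2/2)$, whose mean given the states is $\exp(\mathrm is\sin X_t)$. Let $\chi_\theta(s)$ be the stationary mean of $\cos(s\sin X_t)$. The statistic
$$
\operatorname{Re}\left\{\frac{Y_{t+1,1}+\mathrm iY_{t+1,2}}{\mathbb Ee^{\mathrm iW_1}}\,e_t(s-\theta_0)-e_t(s)\right\}
$$
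has stationary mean $\Delta_s(\theta)=\chi_\theta(s+\theta-\theta_0)-\chi_\theta(s)$, which vanishes at $\theta_0$. It is a bounded function of a uniformly ergodic chain plus a conditionally Gaussian martingale difference. Its centered sums are therefore sub-Gaussian with variance parameter $O(n)$, and the entropy inequality gives $K(\theta)\ge c\Delta_s(\theta)^2$.

Now $\Delta_0(\theta)<0$ for $\theta\ne\theta_0$. Also $\chi_\theta'(1)=-\mathbb E_\theta[\sin X\,\sin(\sin X)]$ is bounded away from zero, so $|\Delta_1(\theta)|\ge c|\theta-\theta_0|$ near $\theta_0$. This proves Assumption 3.

Since $A_t=\theta\cos X_t$,
$$
\log\theta+\log\min_z\mathbb E|\cos(z+W_1)|\le\gamma(\theta)\le\log\theta .
$$
By (8), $\log(c\theta)\le\Gamma(\theta)-K(\theta)\le\log\theta$, with $c>0$ depending only on the noise variances. If $\theta_+<1$, then $\Lambda<0$. If $c\theta_+>1$, then $\Lambda>0$ and $\Theta^*\subset[c\theta_+,\theta_+]$. After halving $c$, Theorem 1 gives the claims of Section 2.3. The synchronized GFD is valid in both cases.

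### 5.2 Failure on Arbitrarily Small Parameter Spaces

Keep the state equation of (5), let $W_t$ be uniform, and observe $Y_t=\theta+\sin X_t+E_t$ with centered Gaussian $E_t$. The data are then i.i.d. from a smooth symmetric location family. Assumption 2 holds with $\ell=2$: part (i) is unchanged, and $\det O_I$ tends to $\cos x_1$ as $\cos x_2\to0$.

Here $\mathbb E_\theta[\,|\cos X_t|\mid Y_t=y]=u(y-\theta)$ for a smooth, positive, even function $u$, so
$$
\Gamma(\theta)=\log\theta+\mathbb E_{\theta_0}\log u(Y_1-\theta).
$$
The last term and $K$ are smooth and even in $\theta-\theta_0$. Hence $(\Gamma-K)'(\theta_0)=1/\theta_0\ne0$. Once $\theta_0$ is large enough that $\Gamma(\theta_0)>0$, the GFD is inconsistent on every parameter interval having $\theta_0$ in its interior.

## 6. Concluding Remarks

For the models studied here, the fiducial Jacobian acts like a prior below the threshold and competes with the likelihood above it. The choice of DGE is thus a first-order matter, and Theorem 2 gives a choice that works.

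Two borderline cases are resolved only to exponential order: $\Lambda=0$, and $\Lambda>0$ with $\theta_0\in\Theta^*$. The proofs also need two-sided bounds on the transition density. They do not cover unbounded drifts or Gaussian state noise on $\mathbb R^p$, and they take the additive noise laws as known.

## Appendix A: The Hidden Path Given the Data

Throughout, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $n$, $\theta$ or the intervals involved.

Let $E_t$ be the noise that generated the data. Put $m_t=1+\|E_t\|$ in the Gaussian case and $m_t=1$ otherwise, and let $m(I)=\sum_{t\in I}m_t$. Fix $M_n=C\sqrt{\log n}$ so that $\Pr(m_t>M_n)\le n^{-10}$. Almost surely $\max_{t\le n}m_t\le M_n$ for all large $n$.

Define
$$
\varphi_\theta(\xi,\xi')=\frac{\rho_W(x'-F(\xi,\theta))}{\rho_W(x')},\qquad g_{t,\theta}(\xi)=\frac{\rho_E(Y_t-H(\xi,\theta))}{\rho_E(Y_t)} .
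$$
By Assumption 1, $\log\varphi_\theta$ is bounded by $C$ and is $C$-Lipschitz in $\theta$. The same holds for $\log g_{t,\theta}$ with $Cm_t$ in place of $C$. For an interval $I$, let $Q^I_\theta$ be the probability measure proportional to
$$
\prod_{t,\,t+1\in I}\varphi_\theta(\xi_t,\xi_{t+1})\prod_{t\in I}g_{t,\theta}(\xi_t)\ \nu(d\xi_I).\tag{9}
$$
The total mass of (9) is $f(Y_I|\theta)/\prod_{t\in I}\rho_E(Y_t)$, where $f(Y_I|\theta)$ is the likelihood of a series of length $|I|$. The law of the whole path given the data is $Q_\theta=Q_\theta^{\{1,\dots,n\}}$. We use the same symbols for expectations.

**Lemma 1.**

*(a) Let $I\subset I'$ be intervals. Under $Q_\theta^{I'}$, the conditional law of $\xi_I$ given the other coordinates has density in $[1/C,C]$ with respect to $Q^I_\theta$. It has density in $[e^{-Cm(I)},e^{Cm(I)}]$ with respect to $\nu$.*

*(b) Let $\delta=\|\theta-\theta'\|\max_{t\le n}m_t$. There is a coupling of $\xi\sim Q_\theta$ and $\xi'\sim Q_{\theta'}$ with $\Pr(\xi'_t\ne\xi_t\mid\xi)\le C\delta$ for every $t$.*

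*Proof.* Conditioning multiplies (9) by at most two factors $\varphi_\theta$, which gives (a).

For (b), we may assume that $\delta$ is small. Under $Q_\theta$ the path is Markov, with kernels
$$
R_t(z,dz')\propto\varphi_\theta(z,z')g_{t,\theta}(z')\beta_t(z')\nu(dz').
$$
Here $\beta_n=1$, $\beta_{t-1}(z)$ is the normalizing constant, and the factor $\varphi_\theta$ is omitted for $t=1$. Let $R'_t$ and $\beta_t'$ be the same objects at $\theta'$, and let $o_t$ be the oscillation of $\log(\beta'_t/\beta_t)$.

An integral operator whose kernel lies between two positive constants contracts such oscillations by a factor $\varrho<1$ that depends only on those constants (Birkhoff, 1957). Thus $o_{t-1}\le\varrho o_t+C\delta$, and so $o_t\le C\delta$. It follows that, for all $z$ and $\tilde z$,
$$
R'_t(z,\cdot)\ge(1-C_1\delta)R_t(z,\cdot),\qquad R'_t(\tilde z,\cdot)\ge c_1R_t(z,\cdot).
$$

Let $(\eta_t)$ be a chain on $\{0,1\}$, independent of $\xi$, with $\eta_0=1$. It moves to $1$ with probability $p_t=1-C_1\delta$ from state $1$, and with probability $p_t=c_1$ from state $0$. If $\eta_t=1$, put $\xi'_t=\xi_t$. Otherwise draw $\xi'_t$ from the normalization of the nonnegative measure $R'_t(\xi'_{t-1},\cdot)-p_tR_t(\xi_{t-1},\cdot)$.

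Given the joint past, $\xi'_t$ has law $R'_t(\xi'_{t-1},\cdot)$, so $\xi'\sim Q_{\theta'}$. Finally $\Pr(\eta_t=0)\le C_1\delta+(1-c_1)\Pr(\eta_{t-1}=0)$, whence $\Pr(\eta_t=0)\le C_1\delta/c_1$. ∎

## Appendix B: Proof of Proposition 1

Compactness of $\Theta$ makes Assumption 2 uniform. For $|I|=\ell$ and every polynomial $P$ as in part (i),
$$
\int|P(A_I,B_I)|\,d\nu\ge c\|P\|,\tag{10}
$$
where $\|P\|$ is its largest absolute coefficient. Indeed, the integral is continuous and positive on $\Theta\times\{\|P\|=1\}$. Apply the same reasoning to the mean of the product of the smallest singular values of $A_I$ and $O_I$. It gives sets $\mathcal G_\theta$ with $\nu(\mathcal G_\theta)\ge c$ on which both singular values are at least $c$.

For $1\le k\le\min(p,q_0)$, put
$$
b(I,\theta)=\log\frac{f(Y_I|\theta)}{f(Y_I|\theta_0)},\qquad a_k(I,\theta)=\log Q^I_\theta\|\wedge^kA_I\| .
$$

**Lemma 2.** *Let $h$ be $b$ or $a_k$. There is a continuous nonrandom function $\bar h$ such that almost surely, for all large $n$, all $\theta$, and all intervals $I\subset\{1,\dots,n\}$,*
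$$
|h(I,\theta)-|I|\,\bar h(\theta)|\le C|I|^{3/4}\log n .\tag{11}
$$

*Proof. Step 1: almost additivity.* Let $I'$ immediately follow $I$, with $|I|\ge\ell$, and let $I_*$ be the last $\ell$ points of $I$. We claim that
$$
|h(I\cup I')-h(I)-h(I')|\le Cm(I_*).\tag{12}
$$
We also claim that, for every interval, $|h(I)|\le Cm(I)$ and $h(I,\cdot)$ is $e^{Cm(I)}$-Lipschitz. For $b$ all three claims follow from (9), with any $\ell$.

For $a_k$, the upper bound in (12) follows from submultiplicativity and Lemma 1(a). For the lower bound, let $I_0=I\setminus I_*$ and condition on the coordinates outside $I_*$. The entries of $\wedge^k(A_{I'}A_{I_*}A_{I_0})$ are polynomials of degree $k$ in $A_{I_*}$. By Lemma 1(a) and (10), the conditional mean of its norm is at least
$$
e^{-Cm(I_*)}\sup_{\|A\|\le1}\|\wedge^k(A_{I'}AA_{I_0})\|=e^{-Cm(I_*)}\|\wedge^kA_{I'}\|\,\|\wedge^kA_{I_0}\| .\tag{13}
$$
The supremum is attained by an orthogonal matrix that aligns the singular vectors. Since $\|\wedge^kA_I\|\le C\|\wedge^kA_{I_0}\|$, two more applications of Lemma 1(a) give (12).

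Clearly $a_k(I)\le C|I|$. For $|I|<\ell$, (10) and submultiplicativity give $\int\|\wedge^kA_I\|d\nu\ge c$, so $a_k(I)\ge-Cm(I)$. Repeated use of (13) with $I_0$ empty extends this bound to all intervals. Finally, $e^{a_k(I)}$ is a ratio of two integrals that lie in $[e^{-Cm(I)},e^{Cm(I)}]$ and are $e^{Cm(I)}$-Lipschitz. This proves the claims.

*Step 2: the limit.* The law of the true chain $(\xi_t,E_t)$ is equivalent to that of its stationary version, with bounded density. We may therefore assume stationarity. By (12), the means $u_D=\mathbb Eh(\{1,\dots,D\})$ satisfy $|u_{D+D'}-u_D-u_{D'}|\le C$ for $D\ge\ell$. Hence $u_D/D$ has a limit $\bar h$, and $|u_D-D\bar h|\le C$. Each $u_D$ is $e^{CD}$-Lipschitz, so $\bar h$ is continuous.

*Step 3: concentration.* For $|I|<\ell^4$, (11) follows from $|h(I)|\le Cm(I)$. Otherwise let $D=\lfloor|I|^{1/4}\rfloor$, and cut $I$ into $r$ pieces of length $D$ and a shorter remainder. When all $m_t\le M_n$, Step 1 shows that $h(I)$ differs from the sum over the $r$ pieces by at most $C(r+D)M_n$.

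Replace the value on a piece by zero if some $m_t>M_n$ there. The new summands are bounded by $CDM_n$, and their means are $D\bar h+O(1)$. The true chain satisfies a Doeblin minorization, so the influence of its past decays geometrically. The Doob martingale of the sum therefore has increments bounded by $CDM_n$. By Azuma's inequality, a deviation from the mean exceeding $C_2|I|^{3/4}\log n$ has probability at most $2\exp(-cC_2^2D\log n)$.

By the Lipschitz bounds, it suffices to control a net of $\exp(CD\log n)$ parameters, at a cost of $O(1)$ per piece. There are at most $n^2$ intervals. For large $C_2$, a union bound and the Borel–Cantelli lemma give (11). ∎

Proposition 1 follows with $K=-\bar b$ and $\Gamma=\max_k\bar a_k$. Jensen's inequality gives $K\ge0$. From now on, we fix a realization and a large $n$ for which (11) holds and all $m_t\le M_n$.

## Appendix C: The Fiducial Jacobian

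By the Cauchy–Binet formula, $J_n$ is the Euclidean norm of the vector of $q\times q$ minors of $\nabla_\theta G$.

### C.1 Expanding the Minors

**Lemma 3.** *Stack $S_1,\dots,S_n$, and consider an $r\times r$ minor with rows at times $t_1,\dots,t_r$. It is a sum, over $s_1\le\dots\le s_r$, of terms $\Delta_s$ involving $B_{s_1},\dots,B_{s_r}$, with*
$$
|\Delta_s|\le C\prod_I\|\wedge^{k(I)}A_I\| .
$$
*The product is over the maximal intervals containing no $s_i$ or $t_i$, and $k(I)$ is the value on $I$ of*
$$
k(t)=\#\{i:s_i\le t\}-\#\{i:t_i\le t\}.
$$
*Here $\wedge^0=1$, and $\wedge^k=0$ for $k<0$ or $k>p$.*

*Proof.* We have $S_t=\sum_{s<t}A_{t-1}\cdots A_{s+1}B_s$. So the stack is a block lower triangular matrix times the stack of the $B_s$. Apply Cauchy–Binet, noting that the minors of the second factor are bounded.

Up to sign, a minor of the first factor is computed in the exterior algebra of $\mathbb R^p$ as follows. Start with the scalar $1$. At each time $t$, contract with the coordinate covectors of the rows selected at $t$, apply the exterior power of $A_t$, and wedge with the coordinate vectors of the columns selected at $t$. Expanding the contractions gives the signed sum over matchings of rows to earlier columns, which is the determinant.

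Across an interval $I$ this procedure applies $\wedge^{k(I)}A_I$. Each of the at most $2r$ remaining steps has bounded norm. ∎

Nonzero minors of the stack have $r\le q_0$. By Lemma 1(a) and (11),
$$
Q_\theta|\Delta_s|\le C\exp\sum_{I:\,k(I)\ge1}\big\{|I|\Gamma(\theta)+C|I|^{3/4}\log n\big\},\tag{14}
$$
where the sum has at most $2q$ terms. By (2), each minor of $\nabla_\theta G$ is a bounded combination of boundedly many minors of the stack, including the empty minor $1$. Summing $O(n^{2q})$ terms gives
$$
\log w_n(\theta)\le n\Gamma(\theta)^++Cn^{3/4}\log n,\qquad \log w_n(\theta)\le C_\epsilon\log^4n\ \text{ if }\Gamma(\theta)\le-\epsilon .\tag{15}
$$

### C.2 Localization

Use the blocks of Section 4, and let $\hat S^j$ be the value of $\hat S_t$ at the start of block $j$. For a multiset $\tau$ of $q$ block indices, define two vectors of bounded dimension:

- $Z_\tau$ lists the $q\times q$ minors of $\nabla_\theta G$ whose rows come from the blocks in $\tau$, with multiplicity.
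- $T_\tau$ lists the corresponding minors of the stack of the $\hat S^j$.

Then $J_n^2=\sum_\tau\|Z_\tau\|^2$. By (3) and Cauchy–Binet, $Z_\tau=\mathcal O_\tau T_\tau$, where the entries of $\mathcal O_\tau$ are products of minors of $O_{I_j}$, $j\in\tau$.

For an integer $L\ge1$, the *window* of $\tau$ is the set of blocks $\bigcup_{j\in\tau}\{j-L,\dots,j\}$. Define $T^L_\tau$ by setting $A_t=B_t=0$ outside the window, and let $Z^L_\tau=\mathcal O_\tau T^L_\tau$. Thus $Z^L_\tau$ depends on at most $CL$ coordinates $\xi_t$. Put
$$
\|Z^L\|^2=\sum_\tau\|Z_\tau^L\|^2,\qquad w^L(\theta)=Q_\theta\|Z^L\| .
$$
Taking $L=n$ recovers $Z_\tau$ and $w_n$.

In Lemma 3, truncation deletes the terms with $k(t)>0$ at some $t$ outside the window and leaves the others unchanged. In a deleted term, $k$ stays positive from that time until the next row time, which is at least $L$ blocks later. The intervals in (14) then have total length at least $2\ell L-q$. Hence, for $L=\lceil\log^5n\rceil$ and $\Gamma(\theta)\le-\epsilon$,
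$$
|w_n(\theta)-w^L(\theta)|\le Cn^{2q}\exp(-\epsilon L/2+C_\epsilon\log^4n)\le n^{-3}.\tag{16}
$$

### C.3 Sparse Resampling

For a set $\mathcal J$ of blocks, let $\nu_{\mathcal J}$ denote integration of their coordinates against $\nu$, with all other coordinates fixed. Derivatives of $Z^L$ in $\theta$ are taken with the path $\xi$ fixed.

**Lemma 4.**

*(a) Let $\mathcal J$ contain the blocks of $\tau$, with $|\mathcal J|\le q+1$. Regard $T^L_\tau$ as a polynomial in the matrices $(A_{I_j},B_{I_j})$, $j\in\mathcal J$. All its coefficients are bounded by $C\nu_{\mathcal J}\|Z^L_\tau\|$.*

*(b) For all $\theta$, $\;Q_\theta\|\nabla_\theta Z^L\|\le L^{q+2}e^{CM_n}w^L(\theta)$.*

*Proof.* (a) The polynomial has degree at most $q$ in each block's matrices, and it does not involve those of block $N$. Restrict the first $\ell$ coordinates of every block in $\mathcal J$ to $\mathcal G_\theta$. This event has $\nu$-probability at least $c$. On it, each $O_{I_j}$ has a bounded left inverse, so Cauchy–Binet gives $\|T^L_\tau\|\le C\|Z^L_\tau\|$.

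Fix those coordinates. For $j<N$, write $(A',B')$ and $(A'',B'')$ for the matrices of the two halves of block $j$. Then
$$
(A_{I_j},B_{I_j})=(A''A',\ A''B'+B'').
$$
This is a linear bijection in $(A'',B'')$ that is bounded together with its inverse. Apply (10) to the second halves, one block at a time, and undo these linear substitutions.

(b) Let $Z^*_\tau=\max_{|\mathcal J|\le q+1}\nu_{\mathcal J}\|Z^L_\tau\|$. Apply (a) with $\mathcal J$ consisting of the blocks of $\tau$ and one block $i$ of its window. It bounds $T^L_\tau$, and its derivatives with respect to $(A_{I_i},B_{I_i})$, by $CZ^*_\tau$. All block matrices have bounded derivatives in $\theta$. The chain rule therefore gives
$$
\|\nabla_\theta Z^L_\tau\|\le CLZ^*_\tau .\tag{17}
$$

Now draw $\xi\sim Q_\theta$, and mark each block independently with probability $1/(2L)$. Redraw the marked coordinates from their conditional law given the others. The resulting path $\tilde\xi$ again has law $Q_\theta$.

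Fix $\tau$ and a set $\mathcal J$ of at most $q+1$ blocks, which we may take inside the window. With probability at least $cL^{-q-1}$, the marked blocks in the window are exactly those of $\mathcal J$. In that case, Lemma 1(a), applied one block at a time, shows that the law of their new coordinates dominates $e^{-CM_n}\nu$. So, for all $\tau$ simultaneously,
$$
\mathbb E\big[\|Z^L_\tau(\tilde\xi)\|\ \big|\ \xi\big]\ge L^{-q-1}e^{-CM_n}Z^*_\tau(\xi).
$$
Take Euclidean norms over $\tau$ and apply Jensen's inequality. This gives $w^L(\theta)\ge L^{-q-1}e^{-CM_n}Q_\theta\|Z^*\|$, which together with (17) proves (b). ∎

Part (a) also gives the lower bound that matches (15). Take $L=n$, $\tau=\{N,\dots,N\}$ and $\mathcal J=\{1,N\}$, and put $I=I_2\cup\dots\cup I_{N-1}$. Up to sign, the entries of $T_\tau$ are all the minors of $A_IB_{I_1}+B_I$, including the empty one. The $k\times k$ minors are polynomials in $B_{I_1}$ with leading part $\wedge^kA_I\,\wedge^kB_{I_1}$. For $k\le\min(p,q_0)$, their coefficients thus include the entries of $\wedge^kA_I$. By Lemma 1(a),
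$$
w_n(\theta)\ge e^{-CM_n}Q_\theta\,\nu_{\mathcal J}\|Z_\tau\|\ge e^{-CM_n}\max\Big\{1,\ \max_ke^{a_k(I,\theta)}\Big\}.\tag{18}
$$

The next lemma uses only Assumption 1 and the locality and smoothness of $Z^L_\tau$.

**Lemma 5.** *If $Q_\theta\|\nabla_\theta Z^L\|\le\kappa\,w^L(\theta)$ on $\Theta$, then for all $\theta,\theta'$,*
$$
w^L(\theta')\ge w^L(\theta)\exp\{-(\kappa+CLM_n)\|\theta'-\theta\|\}.
$$

*Proof.* Let $s=\|\theta'-\theta\|$ be small, and use the coupling of Lemma 1(b). Given $\xi$, the two paths agree on the window of $\tau$ with probability at least $1-CLM_ns$. Hence
$$
\mathbb E\big[\|Z^L_\tau(\xi',\theta')\|\ \big|\ \xi\big]\ge(1-CLM_ns)\|Z^L_\tau(\xi,\theta')\| .
$$
By Jensen's inequality, as $s\to0$ with $n$ fixed,
$$
w^L(\theta')\ge(1-CLM_ns)\,Q_\theta\|Z^L(\cdot,\theta')\|\ge\{1-(\kappa+CLM_n)s\}\,w^L(\theta)-o(s).
$$
The function $w^L$ is continuous. Integrating this bound on its lower Dini derivative along a segment proves the lemma. ∎

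## Appendix D: Proofs of Theorem 1 and Corollary 1

*Theorem 1(i) and (iii).* By (11), (15) and (18), uniformly in $\theta$,
$$
\log\frac{f(Y|\theta)\,w_n(\theta)}{f(Y|\theta_0)}=n\{\Gamma(\theta)^+-K(\theta)\}+O(n^{3/4}\log n).
$$
The continuous function $\Gamma^+-K=\max(\Gamma-K,-K)$ has maximum $\Lambda^+$. Laplace's principle for the normalizing constant gives (i). If $\Lambda>0$, the maximizers are exactly $\Theta^*$, which gives (iii).

*Theorem 1(ii).* Since $\Gamma(\theta_0)\le\Lambda<0$, there is a neighborhood $\mathcal V$ of $\theta_0$ on which $\Gamma\le-\epsilon<0$. By Assumption 3, $\Gamma^+-K$ is negative and bounded away from zero outside $\mathcal V$. So the complement of $\mathcal V$ has exponentially small fiducial probability.

Let $\mathcal B_n=\{\theta\in\Theta:\|\theta-\theta_0\|\le n^{-1/16}\}$. We use three bounds.

- Outside $\mathcal B_n$, the log-likelihood ratio is at most $-cn^{7/8}$, by (11) and Assumption 3.
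- Within distance $n^{-2}$ of $\theta_0$ it is at least $-1$, because it is $CnM_n$-Lipschitz by (9).
- On $\mathcal V$, we have $-CM_n\le\log w_n\le C\log^4n$, by (15) and (18).

Together they show that both $\psi_n$ and $\pi_n$ give mass at most $e^{-\sqrt n}$ to the complement of $\mathcal B_n$.

Take $L=\lceil\log^5n\rceil$. By Lemmas 4(b) and 5, $\log w^L$ is Lipschitz with constant $n^{o(1)}$. By (16) and (18), $w_n=w^L\{1+O(n^{-2})\}$ on $\mathcal V$. Hence, on $\mathcal B_n$,
$$
\left|\frac{w_n(\theta)/\pi(\theta)}{w_n(\theta_0)/\pi(\theta_0)}-1\right|\le n^{o(1)}\|\theta-\theta_0\|+Cn^{-2}=o(1).
$$
The ratio on the left is proportional to $\psi_n/\pi_n$. Integrating against $\pi_n$ and normalizing gives (7) and the convergence. ∎

*Corollary 1.* Steps 1 and 2 in the proof of Lemma 2, with the factors $g_{t,\theta}$ omitted, show that $\gamma$ exists and is continuous. For $I=\{1,\dots,n\}$,
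$$
e^{a_k(I,\theta)+b(I,\theta)}=\frac{\mathbb E_\theta\big[\|\wedge^kA_I\|\prod_tg_{t,\theta}(\xi_t)\big]}{\mathbb E_{\theta_0}\big[\prod_tg_{t,\theta_0}(\xi_t)\big]},
$$
where the expectations are over the hidden path with the data fixed. Averaging this ratio over the data gives $\mathbb E_\theta\|\wedge^kA_I\|$. Markov's inequality and the Borel–Cantelli lemma yield $\Gamma-K\le\gamma$.

With noise $\sigma E_t$, we have $|\log g_{t,\theta}|\le C(m_t/\sigma+1/\sigma^2)$, where $C$ depends only on $\rho_E$ and $\sup\|H\|$. The same identity and the law of large numbers for $m_t$ give the lower bound in (8). Statements (i) and (ii) follow from (8) and Theorem 1. ∎

## Appendix E: Proof of Theorem 2

On the manifold the residuals $y_{I_j}-Y_{I_j}$ vanish, so derivatives of the gains do not enter $\nabla_\theta G^\lambda$. Recursion (3) therefore holds over blocks with the same $O_{I_j}$ and with $(A_{I_j},B_{I_j})$ replaced by
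$$
(A_j^\lambda,B_j^\lambda)=(A_{I_j},B_{I_j})-\Phi_jO_{I_j},\qquad\text{so that}\qquad A^\lambda_j=\lambda A_{I_j}\big(O_j^{x\top}O_j^x+\lambda\iota_p\big)^{-1}.
$$
For fixed $\lambda$, these matrices and their $\theta$-derivatives are bounded. Define $w_n$, $\hat S^j$, $Z_\tau$ and the truncations from this recursion. We may assume that all $m_t\le M_n$.

Let $\varsigma>0$ be the smallest singular value of $O^x_j$. Then $\|A^\lambda_j\|\le C\lambda/(\varsigma^2+\lambda)$. By dominated convergence and Dini's theorem,
$$
\eta(\lambda)=\sup_\theta\int\|A^\lambda_1\|^{2q}d\nu\longrightarrow0\qquad(\lambda\downarrow0).
$$
By Lemma 1(a), for any set $\mathcal J$ of blocks other than the last,
$$
Q_\theta\prod_{j\in\mathcal J}\|A^\lambda_j\|^{2q}\le\prod_{j\in\mathcal J}\zeta_j,\qquad \zeta_j=\eta(\lambda)e^{Cm(I_j)} .
$$
This $C$ depends on neither $\lambda$ nor $\theta_0$, and the $\zeta_j$ are i.i.d. with all moments finite.

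Let $\epsilon=1/32$, and choose $\lambda_0$ so that $\mathbb E(e\zeta_1)^{4/\epsilon}\le1$ for $\lambda\le\lambda_0$. By Markov's inequality, $\prod_{j\in\mathcal J}\zeta_j>n^\epsilon e^{-|\mathcal J|}$ has probability at most $n^{-4}$. So almost surely, for large $n$, this fails for every run $\mathcal J$ of consecutive blocks.

The sensitivity at the start of block $j$ is $\sum_{i<j}A^\lambda_{j-1}\cdots A^\lambda_{i+1}B^\lambda_i$. Differentiating a term replaces one factor by a bounded matrix and leaves at most two runs. Hence $\hat S^j$, its truncations and their derivatives have $L^{2q}(Q_\theta)$ norms at most $Cn^{\epsilon/q}$. The truncation error has an additional factor $e^{-L/(2q)}$.

Apply Hölder's inequality to each minor and sum the squares over the $O(n^q)$ multisets $\tau$. For $L=\lceil\log^5n\rceil$ we obtain, uniformly on $\Theta$,
$$
w_n\le Cn^{q/2+\epsilon},\qquad Q_\theta\|\nabla_\theta Z^L\|\le Cn^{q/2+\epsilon},\qquad|w_n-w^L|\le n^{-3}.
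$$

For a lower bound, choose $c>0$ by compactness so that $O_{I_j}^\top O_{I_j}\succeq c\,\iota_{p+q}$ with $\nu$-probability at least $c$, for all $\theta$. Let $\omega$ be the fraction of blocks on which this holds. Since $\hat S^{j\top}\hat S^j\succeq\iota_q$,
$$
\nabla_\theta G^{\lambda\top}\nabla_\theta G^\lambda=\sum_j\hat S^{j\top}O_{I_j}^\top O_{I_j}\hat S^j\succeq c\,n\,\omega\,\iota_q .
$$
Lemma 1(a) gives $Q_\theta\omega\ge e^{-CM_n}$. As $0\le\omega\le1$, Jensen's inequality yields
$$
w_n\ge cn^{q/2}Q_\theta\omega^q\ge n^{q/2}e^{-CM_n}.
$$

Lemma 5 now shows that $\log w^L$ is Lipschitz with constant $n^{1/32+o(1)}$, and $|\log w_n|\le C\log n$ on all of $\Theta$. The likelihood bounds in Appendix D use only Assumptions 1 and 3, so both $\psi^\lambda_n$ and $\pi_n$ concentrate on $\mathcal B_n$. That set has radius $n^{-1/16}$, so $w_n/\pi$ is constant on it up to a factor $1+o(1)$. Hence $\|\psi_n^\lambda-\pi_n\|_1\to0$. ∎

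## References

Abarbanel, H. D. I. (2013). *Predicting the Future: Completing Models of Observed Complex Systems*. Springer.

Arnold, L. (1984). A formula connecting sample and moment stability of linear stochastic systems. *SIAM J. Appl. Math.* **44**, 793–802.

Birkhoff, G. (1957). Extensions of Jentzsch's theorem. *Trans. Amer. Math. Soc.* **85**, 219–227.

Borgert, J. E. and Hannig, J. (2024). A Bernstein–von Mises theorem for generalized fiducial distributions. arXiv:2401.17961.

Cappé, O., Moulines, E. and Rydén, T. (2005). *Inference in Hidden Markov Models*. Springer.

Douc, R., Moulines, E. and Rydén, T. (2004). Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime. *Ann. Statist.* **32**, 2254–2304.

Feng, D.-J. (2009). Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices. *Israel J. Math.* **170**, 355–394.

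Fisher, R. A. (1930). Inverse probability. *Proc. Cambridge Philos. Soc.* **26**, 528–535.

Hannig, J. (2009). On generalized fiducial inference. *Statist. Sinica* **19**, 491–544.

Hannig, J., Iyer, H., Lai, R. C. S. and Lee, T. C. M. (2016). Generalized fiducial inference: A review and new results. *J. Amer. Statist. Assoc.* **111**, 1346–1361.

Kozlovski, O. S. (1998). An integral formula for topological entropy of $C^\infty$ maps. *Ergodic Theory Dynam. Systems* **18**, 405–424.

Liu, Y., Hannig, J. and Murph, A. C. (2022). A geometric perspective on Bayesian and generalized fiducial inference. arXiv:2210.05462.

Pal Majumder, A. and Hannig, J. (2016). Higher order asymptotics of generalized fiducial distribution. arXiv:1608.07186.

Parlitz, U. (1996). Estimating model parameters from time series by autosynchronization. *Phys. Rev. Lett.* **76**, 1232–1235.

Sonderegger, D. L. and Hannig, J. (2014). Fiducial theory for free-knot splines. In *Contemporary Developments in Statistical Theory*, 155–189. Springer.

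Yomdin, Y. (1987). Volume growth and entropy. *Israel J. Math.* **57**, 285–300.
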